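\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\fHP}{\mathsf{fHP}}
\newcommand{\bfT}{\bm{T}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Self-reciprocity by M\"obius inversion]{Self-reciprocity of flag
Hilbert--Poincar\'e series by M\"obius inversion}
\author{Claude}
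\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Maglione and Voll used $p$-adic integration and resolution of
  singularities to prove that the flag Hilbert--Poincar\'e series of a
  central hyperplane arrangement in characteristic zero is
  self-reciprocal. We prove their theorem with a single M\"obius
  inversion: the series satisfies a recursion whose two sides are
  exchanged when the variables are inverted. The argument works over
  every field, and indeed for every finite bounded poset. It also
  yields a formula for the series that involves no M\"obius function,
  and a reciprocity law for noncentral arrangements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\A$ be a finite set of affine hyperplanes in a finite-dimensional
vector space over a field. The nonempty intersections of members of
$\A$, ordered by reverse inclusion and ranked by codimension, form the
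intersection poset $\mcL(\A)$. Its least element $\hz$ is the ambient
space. It has a greatest element $\ho$ exactly when $\A$ is
\emph{central}, and then $\rk(\A)=\rk(\ho)$. Maglione and
Voll~\cite{MV} attached to $\A$ a multivariate rational function
$\fHP_{\A}(Y,\bfT)$ that governs the Igusa zeta functions of $\A$. The
purpose of this note is to give a short proof of their main theorem,
the self-reciprocity of this function.

Only the poset enters the definition. So let $P$ be a finite poset with
least element $\hz$ and M\"obius function $\mu$, and let
$\rk\colon P\to\Z$ be any function with $\rk(\hz)=0$. Let $\infty$ be
a symbol lying above all of $P$. For $x\in P$ and
$y\in P\cup\{\infty\}$ with $x\leq y$, put
\begin{equation}\label{eq:pi}
  \pi_{x,y}(Y)=\sum_{z\in P,\; x\leq z\leq y}
  \mu(x,z)\,(-Y)^{\rk(z)-\rk(x)}.
\end{equation}
A \emph{flag} is a possibly empty chain $F=(x_1<\dots<x_\ell)$ in
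$P\setminus\{\hz\}$. We always set $x_0=\hz$, and we write
$\pi_F=\pi_{x_0,x_1}\cdots\pi_{x_{\ell-1},x_\ell}\,\pi_{x_\ell,\infty}$.

\begin{defn}\label{def:fHP}
  With one indeterminate $T_x$ for each $x\in P\setminus\{\hz\}$, the
  \emph{flag Hilbert--Poincar\'e series} of $P$ is the sum over all
  flags
  \[
    \fHP_P(Y,\bfT)=\sum_F\pi_F(Y)\prod_{x\in F}\frac{T_x}{1-T_x}
    \in\Q(Y,\bfT).
  \]
\end{defn}

For $P=\mcL(\A)$, write $\A_y$ for the set of hyperplanes containing
$y$, and $\A^x$ for the arrangement induced on $x$. The intersection
posets of $(\A_y)^x$ and $\A^x$ are $[x,y]$ and $\{z\mid z\geq x\}$,
with ranks lowered by $\rk(x)$. Their Poincar\'e polynomials are
therefore $\pi_{x,y}$ and $\pi_{x,\infty}$, so $\fHP_{\mcL(\A)}$ is the
series $\fHP_{\A}$ of \cite[Def.~1.1]{MV}.

\begin{thmabc}[Self-reciprocity]\label{thm:A}
  If $P$ has a greatest element $\ho\neq\hz$, then
  \begin{equation}\label{eq:reciprocity}
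    \fHP_P(Y^{-1},\bfT^{-1})
    =(-Y)^{-\rk(\ho)}\,T_{\ho}\cdot\fHP_P(Y,\bfT).
  \end{equation}
  In particular, this holds for every nonempty central arrangement
  over any field, and for the lattice of flats of every matroid of
  positive rank.
\end{thmabc}

For central arrangements in characteristic zero this is
\cite[Thm.~A]{MV}. The proof there realizes $\A$ over a number field
and identifies values of $\fHP_{\A}$ with $p$-adic integrals. It then
applies a multivariate form of the functional equation of Denef and
Meuser~\cite{DM} to a resolution of singularities of $\A$. The case of
positive characteristic is left open in \cite[Rem.~1.2]{MV}.

Our proof consists of Lemma~\ref{lem:rec} and the paragraph in
Section~\ref{subsec:proofA}. It starts from Definition~\ref{def:fHP}
and uses nothing but the M\"obius inversion formula.

\begin{remark}
  Several related symmetries have combinatorial proofs. Jensen, Kutler,
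  and Usatine \cite[Thm.~1.6]{JKU} proved a two-variable specialization
  of~\eqref{eq:reciprocity} for all matroids. They deduce it from the
  palindromicity of polynomials that they relate to Chow rings. The
  specialization in which $T_x$ depends only on $\rk(x)$ is encoded by
  the Poincar\'e-extended $\mathbf{ab}$-index. Its symmetry can be read
  off from its expression through the ordinary $\mathbf{ab}$-index,
  due to Dorpalen-Barry, Maglione, and Stump~\cite{DMS} for
  $R$-labeled posets and to Hoster, Stump, and Vecchi~\cite{HSV} for
  graded posets. These results do not keep the variables $T_x$
  independent.

  Closest in spirit is the work of Adin and Bauer~\cite{AB}. Inspired
  by an idea of Sanyal, they use generalized zeta and M\"obius matrices
  to prove self-reciprocity for a different family of sums over chains,
  the skew Hall--Littlewood--Schubert series. They also point out the
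  resemblance to $\fHP_{\A}$. Since characteristic polynomials form a
  $P$-kernel in the sense of Stanley~\cite{St92}, one could approach
  Theorem~\ref{thm:A} similarly, by first inverting the matrix
  $(\pi_{x,y})$ and then passing from that inverse to sums over flags.
  The proof below needs neither step.
\end{remark}

\subsection{Noncentral arrangements}

The recursion behind Theorem~\ref{thm:A} can be solved explicitly,
whether or not $P$ has a greatest element. The next two results are
by-products and play no part in the proof of Theorem~\ref{thm:A}.

\begin{thmabc}\label{thm:B}
  For every $P$ as above,
  \[
    \fHP_P(Y,\bfT)=\sum_{F=(x_1<\dots<x_\ell)}\;\prod_{i=1}^{\ell}
    \frac{T_{x_i}-(-Y)^{\rk(x_i)-\rk(x_{i-1})}}{1-T_{x_i}}.
  \]
\end{thmabc}

Maglione and Voll ask in \cite[Rem.~1.2]{MV} whether, for noncentral
$\A$, the inverted series is related to the series of other
arrangements. The central subarrangements $\A_x$ give one answer.

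\begin{corabc}\label{cor:C}
  For every arrangement $\A$ over any field, with $T_{\hz}:=1$,
  \[
    \fHP_{\A}(Y^{-1},\bfT^{-1})=\sum_{x\in\mcL(\A)}
    \pi_{x,\infty}(-1)\,(-Y)^{-\rk(x)}\,T_x\cdot\fHP_{\A_x}(Y,\bfT).
  \]
\end{corabc}

\begin{remark}
  Theorem~\ref{thm:B} is a multivariate form of a known identity
  between two formulae for Hilbert series of Chow rings; see
  Section~\ref{subsec:chow}. Its proof passes through the M\"obius
  transform of $\fHP_P$. The corresponding transform of the topological
  zeta function of a matroid is studied by Mengesha, Miranda, and
  Sun~\cite{MMS} and by Ferroni and Vecchi~\cite{FV}, who give explicit
  formulae. We claim no novelty for the topological limit of
  Theorem~\ref{thm:B}.
\end{remark}

\subsection{Notation}

We set $t=-Y$ and $T_{\hz}=1$. A bar denotes the automorphism of
$\Q(Y,\bfT)$ that inverts $Y$ and every $T_x$. \emph{M\"obius
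inversion} \cite[Prop.~3.7.1]{EC1} is the statement that, for families
$(a_x)_{x\in P}$ and $(b_x)_{x\in P}$ in a field,
\[
  a_y=\sum_{x\leq y}b_x\ \text{ for all }y\in P
  \quad\Longleftrightarrow\quad
  b_y=\sum_{x\leq y}\mu(x,y)\,a_x\ \text{ for all }y\in P.
\]

\section{Self-reciprocity}\label{sec:reci}

\subsection{A recursion}

For $y\in P$, let $f_y=\fHP_{[\hz,y]}$. Thus $f_{\hz}=1$ and
\[
  f_y=\sum_{\hz<x_1<\dots<x_\ell\leq y}
  \pi_{\hz,x_1}\pi_{x_1,x_2}\cdots\pi_{x_\ell,y}
  \prod_{i=1}^{\ell}\frac{T_{x_i}}{1-T_{x_i}},
\]
where the empty flag contributes $\pi_{\hz,y}$.

\begin{lem}\label{lem:rec}
  For all $y\in P$,
  \begin{equation}\label{eq:rec}
    \sum_{x\leq y}\mu(x,y)\,f_x
    =\sum_{x\leq y}\mu(x,y)\,t^{\rk(y)-\rk(x)}\,T_x\,f_x.
  \end{equation}
\end{lem}

\begin{proof}
  We sort flags by their largest element. Let $x>\hz$. Since
  $\pi_{x,x}=1$, appending $x$ to a flag in the open interval $(\hz,x)$
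  multiplies its term in $f_x$ by $T_x/(1-T_x)$. So the flags not
  containing $x$ contribute $(1-T_x)f_x$ to $f_x$, and those ending in
  $x$ contribute $T_xf_x$. For $y\geq x$, the latter flags contribute
  $T_xf_x\pi_{x,y}$ to $f_y$. The empty flag contributes the same
  expression with $x=\hz$. Hence, by~\eqref{eq:pi},
  \begin{equation}\label{eq:sort}
    f_y=\sum_{x\leq y}T_x\,f_x\,\pi_{x,y}
    =\sum_{z\leq y}\Bigl(\,\sum_{x\leq z}
    \mu(x,z)\,t^{\rk(z)-\rk(x)}\,T_x\,f_x\Bigr).
  \end{equation}
  M\"obius inversion gives~\eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proofA}

Put $g_x=t^{\rk(x)}\,T_x^{-1}\,\overline{f_x}$. We must show that
$g_{\ho}=f_{\ho}$. Applying the bar to~\eqref{eq:rec} and multiplying
by $t^{\rk(y)}$ gives
\[
  \sum_{x\leq y}\mu(x,y)\,t^{\rk(y)-\rk(x)}\,T_x\,g_x
  =\sum_{x\leq y}\mu(x,y)\,g_x.
\]
This is~\eqref{eq:rec} for $g$, with its sides exchanged. For $y>\hz$,
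equation~\eqref{eq:rec} expresses $(1-T_y)f_y$ in terms of the $f_x$
with $x<y$, so it has only one solution with a given value at $\hz$.
As $g_{\hz}=1=f_{\hz}$, we conclude that $g_y=f_y$ for all $y\in P$.
\hfill$\square$

\medskip
The last step, in which a symmetry follows from the uniqueness of the
solution of a triangular system, is a familiar device in
Kazhdan--Lusztig--Stanley theory; compare~\cite{St92}. The first
equality in~\eqref{eq:sort} is the formal counterpart of the recursions
in \cite[Lem.~2.2]{MV} and \cite[Thm.~1.12]{JKU}. The observation made
here is that its M\"obius inverse is visibly symmetric.

\subsection{An equivalent form}

Theorem~\ref{thm:A} extends \cite[Cor.~3.3]{MV} to all finite bounded
posets.

\begin{cor}
  Suppose that $P$ has a greatest element $\ho\neq\hz$ and that
  $P\setminus\{\hz,\ho\}$ is the disjoint union of $S$ and $S'$. Then,
  summing over flags,
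  \[
    \sum_{F\subseteq S}(-1)^{|F|}\pi_F(Y)
    =-(-Y)^{\rk(\ho)}\sum_{F\subseteq S'}(-1)^{|F|}\pi_F(Y^{-1}).
  \]
\end{cor}

\begin{proof}
  Let $u_x=T_x/(1-T_x)$, so that $\overline{u_x}=-1-u_x$. The proof of
  Lemma~\ref{lem:rec} shows that $h:=(1-T_{\ho})f_{\ho}$ equals
  $\sum_{F\not\ni\ho}\pi_F\prod_{x\in F}u_x$. Theorem~\ref{thm:A} says
  that $h=-t^{\rk(\ho)}\,\overline{h}$. This is a polynomial identity
  in the algebraically independent elements $u_x$. Substitute $u_x=-1$
  for $x\in S$ and $u_x=0$ for $x\in S'$.
\end{proof}

\section{Noncentral arrangements}\label{sec:noncentral}

For $y\in P$, let $\varphi_y$ be the common value of the two sides
of~\eqref{eq:rec}. The derivation of~\eqref{eq:sort} is unchanged if
$y$ is replaced by $\infty$ and $f_y$ by $\fHP_P$. It then reads
\begin{equation}\label{eq:total}
  \fHP_P(Y,\bfT)=\sum_{z\in P}\varphi_z.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}

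Apply M\"obius inversion to the left side of~\eqref{eq:rec}, and to the
right side divided by $t^{\rk(y)}$. We obtain
\[
  f_y=\sum_{x\leq y}\varphi_x,\qquad
  T_yf_y=\sum_{x\leq y}t^{\rk(y)-\rk(x)}\,\varphi_x.
\]
Eliminating $f_y$ yields, for $y>\hz$,
\[
  \varphi_y=\sum_{x<y}\varphi_x\,
  \frac{T_y-t^{\rk(y)-\rk(x)}}{1-T_y}.
\]
Since $\varphi_{\hz}=1$, induction shows that $\varphi_y$ is the sum of
the products in Theorem~\ref{thm:B} over the flags with largest element
$y$. Now use~\eqref{eq:total}. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:C}}

Let $P=\mcL(\A)$, so that $f_x=\fHP_{\A_x}$. Inserting the left side
of~\eqref{eq:rec} into~\eqref{eq:total} gives
\[
  \fHP_{\A}(Y,\bfT)=\sum_{x\in P}f_x\sum_{z\geq x}\mu(x,z)
  =\sum_{x\in P}\pi_{x,\infty}(-1)\,f_x.
\]
Apply the bar, and use $\overline{f_x}=t^{-\rk(x)}\,T_x\,f_x$ from
Section~\ref{subsec:proofA}. \hfill$\square$

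\section{Examples and applications}\label{sec:exa}

\subsection{Lines in the plane}

Consider $m$ lines $H_1,\dots,H_m$, and write $T_i$ for $T_{H_i}$. At
$y=H_i$, equation~\eqref{eq:rec} reads $f_{H_i}-1=T_if_{H_i}-t$, so
$f_{H_i}=(1-t)/(1-T_i)$.

If $m\geq2$ and the lines share a point, then $\mu(\hz,\ho)=m-1$. At
$y=\ho$, equation~\eqref{eq:rec} gives
\begin{align*}
  (1-T_{\ho})f_{\ho}
  &=(m-1)(t^2-1)+\sum_{i=1}^m(1-tT_i)f_{H_i}\\
  &=(1+Y)\Bigl(1+(m-1)Y+(1+Y)\sum_{i=1}^m\frac{T_i}{1-T_i}\Bigr),
\end{align*}
in agreement with \cite[Sec.~4.2]{MV}. If the lines are parallel, then
Theorem~\ref{thm:B} and Corollary~\ref{cor:C} give, respectively,
\begin{align*}
  \fHP_{\A}(Y,\bfT)&=1+\sum_{i=1}^m\frac{T_i+Y}{1-T_i},\\
  \fHP_{\A}(Y^{-1},\bfT^{-1})
  &=1-m-(1+Y^{-1})\sum_{i=1}^m\frac{T_i}{1-T_i}.
\end{align*}

\subsection{Chow rings of matroids}\label{subsec:chow}

Let $P$ be the lattice of flats of a loopless matroid of rank $r\geq1$,
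and set $T_x=t$ for all $x\neq\hz$. The right side of
Theorem~\ref{thm:B} becomes
\[
  H(t)=\sum_{F=(x_1<\dots<x_\ell)}\;\prod_{i=1}^{\ell}
  \frac{t-t^{\rk(x_i)-\rk(x_{i-1})}}{1-t}.
\]
This is the formula of Feichtner and Yuzvinsky~\cite{FY} for the
Hilbert series of the Chow ring of the matroid. That this series is a
sum over flags of products of characteristic polynomials is known; see
\cite[Thm.~1.7]{JKU} and~\cite{Stump}. Theorem~\ref{thm:A} specializes
to its familiar symmetry $H(t^{-1})=t^{1-r}H(t)$.

\begin{thebibliography}{99}

\bibitem{AB} R.~M. Adin and T.~Bauer, \emph{Reciprocity of skew
  Hall--Littlewood--Schubert series}, arXiv:2603.29728.

\bibitem{DM} J.~Denef and D.~Meuser, \emph{A functional equation of
  Igusa's local zeta function}, Amer. J. Math. \textbf{113} (1991),
  1135--1152.

\bibitem{DMS} G.~Dorpalen-Barry, J.~Maglione, and C.~Stump, \emph{The
  Poincar\'e-extended $\mathbf{ab}$-index}, with an appendix by R.~I.
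  Liu, arXiv:2301.05904.

\bibitem{FY} E.~M. Feichtner and S.~Yuzvinsky, \emph{Chow rings of
  toric varieties defined by atomic lattices}, Invent. Math.
  \textbf{155} (2004), 515--536.

\bibitem{FV} L.~Ferroni and L.~Vecchi, \emph{A master theorem for
  topological zeta functions of matroids}, arXiv:2606.05869.

\bibitem{HSV} E.~Hoster, C.~Stump, and L.~Vecchi, \emph{Extending the
  $\mathbf{ab}$-index}, arXiv:2510.00951.

\bibitem{JKU} D.~Jensen, M.~Kutler, and J.~Usatine, \emph{The motivic
  zeta functions of a matroid}, J. London Math. Soc. \textbf{103}
  (2021), 604--632; arXiv:1910.01291.

\bibitem{MV} J.~Maglione and C.~Voll, \emph{Flag Hilbert--Poincar\'e
  series and Igusa zeta functions of hyperplane arrangements},
  arXiv:2103.03640.

\bibitem{MMS} D.~Mengesha, R.~Miranda, and B.~Sun, \emph{Topological
  zeta functions of matroids: operations and computations},
  arXiv:2605.07077.

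\bibitem{St92} R.~P. Stanley, \emph{Subdivisions and local
  $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem{EC1} R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~1},
  2nd ed., Cambridge University Press, 2012.

\bibitem{Stump} C.~Stump, \emph{Chow and augmented Chow polynomials as
  evaluations of Poincar\'e-extended $\mathbf{ab}$-indices},
  arXiv:2406.18932.

\end{thebibliography}

\end{document}
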